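# A SHORT PROOF OF THE SPECTRAL ASYMPTOTICS OF THIN ROBIN WAVEGUIDES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchitté, Mascarenhas and Trabucho showed that the low modes of the Robin Laplacian in a thin curved and twisted tube behave in one of two ways. Either they are governed by a Sturm–Liouville problem on the axis, or they concentrate at a point and are governed by a harmonic oscillator. We give a short, self-contained proof of both theorems, without Γ-convergence and without perturbation theory for the eigenvalues of the cross section. One coercivity estimate and test functions with separated variables yield the norm convergence of the resolvents.

## 1. Introduction

In [3], Bouchitté, Mascarenhas and Trabucho extended their analysis of thin Dirichlet tubes [2] to the problem

$$-\Delta u=\lambda^\varepsilon u\ \text{ in }\Omega_\varepsilon,\qquad \frac{\partial u}{\partial n_\varepsilon}+\gamma_\varepsilon u=0\ \text{ on }\partial\Omega_\varepsilon. \tag{1.1}$$

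The tube $\Omega_\varepsilon\subset\mathbb R^3$ is swept out by a section $\varepsilon\omega$ that turns while moving along a curve of length $L$. In the coordinates $(s,y)\in[0,L]\times\overline\omega$ of Section 2, the coefficient $\gamma_\varepsilon$ equals $\gamma(y)/\varepsilon$ on the lateral surface, and $\gamma_0(y)$, $\gamma_L(y)$ on the two ends. The functions $\gamma,\gamma_0,\gamma_L$ are bounded and non-negative.

The behavior as $\varepsilon\to0$ is decided by the vector $\rho_0=\frac12\int_{\partial\omega}u_0^2\,n\,d\sigma$, where $u_0$ is the Robin ground state of $\omega$. When $\rho_0=0$, the low modes spread along the tube ([3, Theorem 3.1]). When $\rho_0\ne0$, they concentrate in a portion of length $\varepsilon^{1/4}$ ([3, Theorem 4.1]). Our purpose is to give a simpler proof of these two theorems, including the convergence of eigenfunctions. We do not discuss the further term of the expansion conjectured in [3].

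The proof in [3], the only one we know of, has three parts. The first eigenvalue of a weighted problem in the section is expanded with a cubic remainder, using two successive correctors, a quasimode estimate and a uniform spectral gap. Two Γ-limits are then computed, each with a lower bound and a recovery sequence. Finally, an abstract theorem from [2] converts Γ-convergence into spectral convergence.

We use none of these steps. The transverse energy is *exactly* $\varepsilon^{-2}a-\varepsilon^{-1}b$ plus a potential, where $a$ is non-negative with kernel $\mathbb Ru_0$, and $b(u_0,\cdot)=a(\chi_\xi,\cdot)$ for a corrector $\chi_\xi$. This identity allows $b$ to be absorbed by $a$, which gives compactness. It also identifies the limit when the resolvent equation is tested with products $\phi(s)g(y)$.

The corrector, the formula in Lemma 2.1 iii) and the scale $\varepsilon^{1/4}$ come from [3]; everything we need about them is proved here. Separating the transverse ground state by the spectral gap and then comparing resolvents is a well-established strategy for Dirichlet waveguides [4], [5], [7], [8], and an abstract version is given in [6]. In [7], bounded curvature is handled by mollification, which our test functions make unnecessary. Testing separately at orders $1$ and $\varepsilon$ is borrowed from two-scale convergence [1]; see [10] for its use in a localization problem. Lemma 5.1 is a classical criterion in homogenization, cf. [9, Chapter III].

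Section 2 contains the change of variables, the identity above and the coercivity estimate. Sections 3 and 4 treat the cases $\rho_0=0$ and $\rho_0\neq0$. The Appendix proves Lemma 5.1.

## 2. Definitions and preliminary results

**2.1. Geometry of the tube.** Let $r:[0,L]\to\mathbb R^3$ be a simple $C^2$ curve parametrized by arc length, with Frenet frame $(T,N,B)$, bounded curvature $k$ and bounded torsion $\tau$. Let $\omega\subset\mathbb R^2$ be a bounded connected Lipschitz domain, and let $\alpha$ be a Lipschitz function on $[0,L]$. These two Lipschitz conditions are implicit in [3], where traces on $\partial\omega$ and a bounded $\alpha'$ are used. Put

$$N_\alpha=\cos\alpha\,N+\sin\alpha\,B,\qquad B_\alpha=-\sin\alpha\,N+\cos\alpha\,B.$$

For small $\varepsilon$, the map

$$\psi_\varepsilon(s,y)=r(s)+\varepsilon y_1N_\alpha(s)+\varepsilon y_2B_\alpha(s)$$

is a bi-Lipschitz parametrization of $\Omega_\varepsilon$ by $Q_L=(0,L)\times\omega$. With

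$$\xi(s)=k\,(\cos\alpha,-\sin\alpha),\qquad \tilde\tau=\tau+\alpha',\qquad \beta_\varepsilon=1-\varepsilon\,\xi(s)\cdot y,$$

the Frenet formulas give

$$\partial_s\psi_\varepsilon=\beta_\varepsilon T+\varepsilon\tilde\tau\,(y_1B_\alpha-y_2N_\alpha),\qquad \partial_{y_1}\psi_\varepsilon=\varepsilon N_\alpha,\qquad \partial_{y_2}\psi_\varepsilon=\varepsilon B_\alpha. \tag{2.1}$$

All functions are real, $\varepsilon$ is small, and $C$ denotes constants independent of $\varepsilon$. We write $(\cdot|\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(Q_L)$, and $\|\cdot\|_0$, $\|\cdot\|_1$ for the norms of $L^2(\omega)$, $H^1(\omega)$.

**2.2. Variational formulation on the fixed cylinder.** Let $v=u\circ\psi_\varepsilon$, $v'=\partial_sv$ and $Ry=(y_2,-y_1)$. By (2.1),

$$|\nabla u|^2\circ\psi_\varepsilon=\beta_\varepsilon^{-2}|Dv|^2+\varepsilon^{-2}|\nabla_yv|^2,\qquad Dv:=v'+\tilde\tau\,\nabla_yv\cdot Ry.$$

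The volume element is $\varepsilon^2\beta_\varepsilon\,ds\,dy$, and the area element of the ends is $\varepsilon^2dy$. If $\dot y$ is the unit tangent to $\partial\omega$, the lateral area element is

$$\varepsilon\sqrt{\beta_\varepsilon^2+\varepsilon^2\tilde\tau^2(y\cdot\dot y)^2}\;ds\,d\sigma=:\varepsilon(\beta_\varepsilon+\varepsilon^2m_\varepsilon)\,ds\,d\sigma .$$

Here $m_\varepsilon\ge0$, and $m_\varepsilon\to m_0:=\frac12\tilde\tau^2(y\cdot\dot y)^2$ uniformly. For $\varepsilon\ge0$, set

$$P_\varepsilon(v,g)=\int_{Q_L}\frac{Dv\,Dg}{\beta_\varepsilon}+\int_0^L\!\!\int_{\partial\omega}\gamma\, m_\varepsilon\, vg+\int_\omega\big(\gamma_0\,(vg)(0,y)+\gamma_L\,(vg)(L,y)\big)\,dy.$$

By the trace theorem, $P_\varepsilon\to P_0$ in the norm of bounded bilinear forms on $H^1(Q_L)$. After division by $\varepsilon^2$, the weak form of (1.1) reads

$$P_\varepsilon(v,g)+\frac1{\varepsilon^2}\int_0^L\Big(\int_\omega\beta_\varepsilon\nabla_yv\cdot\nabla_yg+\int_{\partial\omega}\beta_\varepsilon\gamma\, vg\Big)ds=\lambda^\varepsilon(\beta_\varepsilon v|g)\qquad\forall g\in H^1(Q_L). \tag{2.2}$$

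Its eigenvalues are $\lambda_0^\varepsilon<\lambda_1^\varepsilon\le\cdots$, the first being simple because the tube is connected. We denote by $v_i^\varepsilon=u_i^\varepsilon\circ\psi_\varepsilon$ any eigenfunction for $\lambda_i^\varepsilon$ normalized by $(\beta_\varepsilon v_i^\varepsilon|v_i^\varepsilon)=1$.

**2.3. The problem in the cross section.** Let $\lambda_0<\lambda_1$ be the first two eigenvalues of $-\Delta$ in $\omega$ under the condition $\partial_nu+\gamma u=0$. Let $u_0>0$ be the first eigenfunction, with $\|u_0\|_0=1$. On $H^1(\omega)$, consider the form

$$a(f,g)=\int_\omega(\nabla f\cdot\nabla g-\lambda_0fg)+\int_{\partial\omega}\gamma fg.$$

It is non-negative, and $a(u_0,\cdot)=0$. Put $\Pi f=\int_\omega fu_0\,dy$ and $f^\perp=f-(\Pi f)u_0$. Then

$$\|f\|_1^2\le a(f,f)+(1+\lambda_0)\|f\|_0^2,\qquad \|f^\perp\|_1^2\le C\,a(f,f). \tag{2.3}$$

The first inequality holds because $\gamma\ge0$. The second follows by applying it to $f^\perp$, since $a(f,f)=a(f^\perp,f^\perp)\ge(\lambda_1-\lambda_0)\|f^\perp\|_0^2$.

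Define

$$\rho_0=\frac12\int_{\partial\omega}u_0^2\,n\,d\sigma=\int_\omega u_0\nabla u_0,\qquad y_0=\int_\omega u_0^2\,y\,dy.$$

For each $\xi\in\mathbb R^2$ there is a unique $\chi_\xi\in H^1(\omega)$ with $\Pi\chi_\xi=0$ and

$$a(\chi_\xi,g)=\int_\omega\big((\rho_0\cdot\xi)\,u_0-\xi\cdot\nabla u_0\big)\,g\qquad\forall g\in H^1(\omega). \tag{2.4}$$

Indeed, $a$ is coercive on $\ker\Pi$ by (2.3), and both sides vanish for $g=u_0$. By linearity, $\chi_\xi=\xi_1\chi_1+\xi_2\chi_2$. With $\chi=(\chi_1,\chi_2)$, the tensor of [3] is

$$M_0=-\frac12I_2+\rho_0\otimes y_0+\int_{\partial\omega}\Big(\frac12u_0^2\,y+u_0\,\chi\Big)\otimes n\,d\sigma.$$

Finally, introduce the symmetric form

$$b_\xi(f,g)=\int_\omega(\xi\cdot y)(\nabla f\cdot\nabla g-\lambda_0fg)+\int_{\partial\omega}(\xi\cdot y)\,\gamma fg+(\rho_0\cdot\xi)\int_\omega fg.$$

It satisfies $|b_\xi(f,g)|\le C|\xi|\,\|f\|_1\|g\|_1$. By the product rule,

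$$b_\xi(f,g)=a\big(f,(\xi\cdot y)g\big)+\int_\omega\big((\rho_0\cdot\xi)f-\xi\cdot\nabla f\big)\,g. \tag{2.5}$$

**Lemma 2.1.** *For all $\xi\in\mathbb R^2$ and $f\in H^1(\omega)$:*

*i) $b_\xi(u_0,f)=a(\chi_\xi,f)$;*

*ii) $|b_\xi(f,f)|\le C|\xi|\,a(f,f)^{1/2}\|f\|_1$;*

*iii) if $\rho_0=0$, then $\frac12M_0\xi\cdot\xi=-a(\chi_\xi,\chi_\xi)$.*

*Proof.* Assertion i) follows from (2.5), (2.4) and $a(u_0,\cdot)=0$.

In particular, $b_\xi(u_0,u_0)=0$. Hence $b_\xi(f,f)=b_\xi\big(f+(\Pi f)u_0,\,f^\perp\big)$, and (2.3) gives ii).

If $\rho_0=0$, the divergence theorem gives

$$M_0\xi\cdot\xi=\int_\omega(\xi\cdot y)\,u_0\,\xi\cdot\nabla u_0+\int_\omega u_0\,\xi\cdot\nabla\chi_\xi+\int_\omega\chi_\xi\,\xi\cdot\nabla u_0.$$

By (2.4), the first integral is $-a(\chi_\xi,(\xi\cdot y)u_0)$ and the third is $-a(\chi_\xi,\chi_\xi)$. By (2.5), the first two therefore add up to $-b_\xi(\chi_\xi,u_0)$, which equals $-a(\chi_\xi,\chi_\xi)$ by i). This proves iii). ∎

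**2.4. The shifted energy.** Put

$$\varphi(s)=\rho_0\cdot\xi(s),\qquad \varphi_0=\operatorname{ess\,inf}\varphi.$$

For functions on $Q_L$, the symbols $a$, $b_\xi$, $\Pi$ and $\perp$ act on each section, with $\xi=\xi(s)$. Substituting $\beta_\varepsilon=1-\varepsilon\,\xi\cdot y$, we rewrite (2.2), with no error term, as

$$G_\varepsilon(v,g)=\Big(\lambda^\varepsilon-\frac{\lambda_0}{\varepsilon^2}-\frac{\varphi_0}{\varepsilon}\Big)(\beta_\varepsilon v|g)\qquad\forall g\in H^1(Q_L), \tag{2.6}$$

where

$$G_\varepsilon(v,g)=P_\varepsilon(v,g)+\int_0^L\Big(\frac{a(v,g)}{\varepsilon^2}-\frac{b_\xi(v,g)}{\varepsilon}\Big)ds+\int_{Q_L}\Big(\frac{\varphi-\varphi_0}{\varepsilon}+\varphi_0\,\xi\cdot y\Big)vg. \tag{2.7}$$

**Proposition 2.2.** *There is $c>0$ such that, for small $\varepsilon$ and all $v\in H^1(Q_L)$,*

$$\|v\|_{H^1(Q_L)}^2+\frac1{\varepsilon^2}\int_0^La(v,v)\,ds+\frac1\varepsilon\int_{Q_L}(\varphi-\varphi_0)\,v^2\le C\big[G_\varepsilon(v,v)+c\,(\beta_\varepsilon v|v)\big]. \tag{2.8}$$

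*Proof.* Lemma 2.1 ii), Young's inequality and (2.3) give, for small $\varepsilon$,

$$\frac{|b_\xi(f,f)|}\varepsilon\le\frac{a(f,f)}{4\varepsilon^2}+C\|f\|_1^2\le\frac{a(f,f)}{2\varepsilon^2}+C\|f\|_0^2.$$

The boundary terms of $P_\varepsilon(v,v)$ are non-negative, and $\frac12\le\beta_\varepsilon\le2$. Hence

$$G_\varepsilon(v,v)\ge\frac12\|Dv\|^2+\frac1{2\varepsilon^2}\int_0^La(v,v)\,ds+\frac1\varepsilon\int_{Q_L}(\varphi-\varphi_0)v^2-C\|v\|^2.$$

To conclude, use $\|v'\|\le\|Dv\|+C\|\nabla_yv\|$ and bound $\|\nabla_yv\|$ by (2.3). ∎

## 3. The symmetric case

Suppose that $\rho_0=0$. Then $\varphi\equiv0$, and the last integral in (2.7) disappears. Suppose also that $\tilde\tau\in W^{1,\infty}(0,L)$, as follows from the hypotheses $\tau\in W^{1,\infty}$, $\alpha\in W^{2,\infty}$ of [3]. Define

$$C_1=\int_\omega|\nabla u_0\cdot Ry|^2+\frac12\int_{\partial\omega}\gamma u_0^2\,(y\cdot\dot y)^2,\qquad C_2=\int_\omega u_0\,\nabla u_0\cdot Ry,$$

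$$\tilde\gamma_0=\int_\omega\gamma_0u_0^2,\qquad \tilde\gamma_L=\int_\omega\gamma_Lu_0^2,\qquad q=\frac12M_0\xi\cdot\xi+C_1\tilde\tau^2-C_2\tilde\tau'.$$

Let $A_0$ be the self-adjoint operator in $L^2(0,L)$ of the Sturm–Liouville problem

$$\begin{cases}-w''+q\,w=\mu\, w,\qquad w\in H^2(0,L),\\ -w'(0)+\big(\tilde\gamma_0-C_2\tilde\tau(0)\big)w(0)=0,\\ w'(L)+\big(\tilde\gamma_L+C_2\tilde\tau(L)\big)w(L)=0.\end{cases} \tag{3.1}$$

It has compact resolvent. Its eigenvalues $\mu_0<\mu_1<\cdots$ are simple, by uniqueness for the Cauchy problem. Let $w_i$ be corresponding normalized eigenfunctions.

**Theorem 3.1** ([3, Theorem 3.1]). *Under these assumptions, for every $i\in\mathbb N$,*

$$\lambda_i^\varepsilon=\frac{\lambda_0}{\varepsilon^2}+\mu_i^\varepsilon,\qquad \mu_i^\varepsilon\to\mu_i.$$

*Moreover, after multiplication by suitable signs, $v_i^\varepsilon\to w_i(s)u_0(y)$ strongly in $L^2(Q_L)$. Thus any sequence of normalized eigenfunctions has a subsequence converging to one of the functions $\pm w_iu_0$, and each of these is such a limit.*

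The form of $A_0$ on $H^1(0,L)$ is

$$G_0(w,\phi)=P_0(wu_0,\phi u_0)+\frac12\int_0^L(M_0\xi\cdot\xi)\,w\phi\,ds. \tag{3.2}$$

Indeed, integration over the section gives

$$P_0(wu_0,\phi u_0)=\int_0^L\big(w'\phi'+C_2\tilde\tau\,(w\phi)'+C_1\tilde\tau^2w\phi\big)ds+\tilde\gamma_0(w\phi)(0)+\tilde\gamma_L(w\phi)(L),$$

and integrating the term $C_2\tilde\tau(w\phi)'$ by parts produces the potential and the boundary conditions in (3.1).

Fix $c>-\mu_0$ for which (2.8) holds. For $f\in L^2(Q_L)$, let $v\in H^1(Q_L)$ be the unique solution of

$$G_\varepsilon(v,g)+c\,(\beta_\varepsilon v|g)=(f|\beta_\varepsilon^{1/2}g)\qquad\forall g\in H^1(Q_L), \tag{3.3}$$

and set

$$K_\varepsilon f=\beta_\varepsilon^{1/2}v,\qquad Kf=u_0\,(A_0+c)^{-1}\Pi f.$$

Both operators are compact, self-adjoint and non-negative in $L^2(Q_L)$.

**Proposition 3.2.** *If $\varepsilon\to0$ along a sequence and $f_\varepsilon\rightharpoonup f$ in $L^2(Q_L)$, then a subsequence of $K_\varepsilon f_\varepsilon$ converges strongly to $Kf$.*

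*Proof.* Let $v_\varepsilon$ solve (3.3) with datum $f_\varepsilon$.

**Step 1** *(Compactness).* Taking $g=v_\varepsilon$ and using (2.8), we get

$$\|v_\varepsilon\|_{H^1(Q_L)}\le C,\qquad \int_0^La(v_\varepsilon,v_\varepsilon)\,ds\le C\varepsilon^2.$$

By (2.3), $v_\varepsilon^\perp\to0$. Along a subsequence, $v_\varepsilon$ therefore converges weakly in $H^1(Q_L)$ and strongly in $L^2(Q_L)$ to a product $w(s)u_0(y)$, with $w\in H^1(0,L)$.

By the Cauchy–Schwarz inequality for $a$, the functions

$$p_j^\varepsilon(s)=\varepsilon^{-1}a\big(v_\varepsilon(s,\cdot),\chi_j\big),\qquad j=1,2,$$

are bounded in $L^2(0,L)$. We may assume that $p^\varepsilon=(p_1^\varepsilon,p_2^\varepsilon)$ converges weakly to some $p$.

**Step 2** *(Identification of $p$).* Let $\phi\in H^1(0,L)$, and take $g=\varepsilon\,\phi(s)\chi_j(y)$ in (3.3). Since $\|g\|_{H^1(Q_L)}=O(\varepsilon)$,

$$\int_0^L\phi\,\big(p_j^\varepsilon-b_\xi(v_\varepsilon,\chi_j)\big)\,ds=O(\varepsilon).$$

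In the limit, $p_j=w\,b_\xi(u_0,\chi_j)$. Lemma 2.1 i) and iii) then give

$$\xi\cdot p=w\,a(\chi_\xi,\chi_\xi)=-\tfrac12(M_0\xi\cdot\xi)\,w. \tag{3.4}$$

**Step 3** *(The limit equation).* Now take $g=\phi(s)u_0(y)$. Then $a(v_\varepsilon,g)=0$, and $\varepsilon^{-1}b_\xi(v_\varepsilon,g)=\phi\;\xi\cdot p^\varepsilon$ by Lemma 2.1 i). So (3.3) becomes

$$P_\varepsilon(v_\varepsilon,\phi u_0)-\int_0^L\phi\;\xi\cdot p^\varepsilon\,ds+c\,(\beta_\varepsilon v_\varepsilon|\phi u_0)=(f_\varepsilon|\beta_\varepsilon^{1/2}\phi u_0).$$

Letting $\varepsilon\to0$ and using (3.4) and (3.2), we obtain

$$G_0(w,\phi)+c\int_0^Lw\phi\,ds=\int_0^L(\Pi f)\,\phi\,ds\qquad\forall\phi\in H^1(0,L).$$

Thus $w=(A_0+c)^{-1}\Pi f$, and $K_\varepsilon f_\varepsilon=\beta_\varepsilon^{1/2}v_\varepsilon\to wu_0=Kf$. ∎

**Proof of Theorem 3.1.** By (2.6), the eigenvalues of $K_\varepsilon$ are $(c+\mu_i^\varepsilon)^{-1}$, with unit eigenvectors $\beta_\varepsilon^{1/2}v_i^\varepsilon$. The non-zero eigenvalues of $K$ are the simple eigenvalues $(c+\mu_i)^{-1}$, with unit eigenvectors $w_iu_0$. Since $\beta_\varepsilon\to1$ uniformly, the theorem follows from Proposition 3.2 and Lemma 5.1. ∎

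## 4. The non symmetric case and localization

We now let $\rho_0\ne0$ and require only that $\tilde\tau$ be bounded. As in [3], we suppose that $\varphi\in C^2([0,L])$ attains its minimum $\varphi_0$ at a single point $s_0\in(0,L)$, with $\varphi''(s_0)>0$. Taylor's formula near $s_0$ and compactness away from it give $\eta>0$ such that

$$\varphi(s)-\varphi_0\ge\eta\,(s-s_0)^2\qquad\text{on }[0,L]. \tag{4.1}$$

Put $\nu_0=\sqrt{\varphi''(s_0)/2}$, and let $\hat A_0=-d^2/dt^2+\nu_0^2t^2$ be the harmonic oscillator in $L^2(\mathbb R)$. Its form domain is $X=\{w\in H^1(\mathbb R):tw\in L^2(\mathbb R)\}$, in which $C_c^\infty(\mathbb R)$ is dense. It has compact resolvent and simple eigenvalues $\nu_i=(2i+1)\nu_0$. Its normalized eigenfunctions are

$$\hat w_i(t)=\frac{(\nu_0/\pi)^{1/4}}{\sqrt{2^i\,i!}}\,H_i(\sqrt{\nu_0}\,t)\,e^{-\nu_0t^2/2},\qquad H_i(x)=(-1)^ie^{x^2}\frac{d^i}{dx^i}e^{-x^2}.$$

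(The definition of $H_i$ printed in [3, (4.7)] should be read in this way.)

Set $h=\varepsilon^{1/4}$ and $I_\varepsilon=\{t:0<s_0+ht<L\}$. For $v\in L^2(Q_L)$, define

$$\hat v(t,y)=h^{1/2}\,v(s_0+ht,y)\ \text{ if }t\in I_\varepsilon,\qquad \hat v(t,y)=0\ \text{ otherwise}.$$

The map $v\mapsto\hat v$ is an isometry of $L^2(Q_L)$ into $L^2(\mathbb R\times\omega)$.

**Theorem 4.1** ([3, Theorem 4.1]). *Under these assumptions, for every $i\in\mathbb N$,*

$$\lambda_i^\varepsilon=\frac{\lambda_0}{\varepsilon^2}+\frac{\varphi_0}{\varepsilon}+\frac{\nu_i^\varepsilon}{\sqrt\varepsilon},\qquad \nu_i^\varepsilon\to\nu_i.$$

*Moreover, after multiplication by suitable signs, $\hat v_i^\varepsilon\to\hat w_i(t)u_0(y)$ strongly in $L^2(\mathbb R\times\omega)$. Thus any sequence of rescaled normalized eigenfunctions has a subsequence converging to one of the functions $\pm\hat w_iu_0$, and each of these is such a limit.*

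Write $J_\varepsilon v=\widehat{\beta_\varepsilon^{1/2}v}$. For $f\in L^2(\mathbb R\times\omega)$, consider the problem

$$h^2G_\varepsilon(v,g)+(\beta_\varepsilon v|g)=\int_{\mathbb R\times\omega}f\,J_\varepsilon g\qquad\forall g\in H^1(Q_L). \tag{4.2}$$

Once $ch^2\le\frac12$, estimates (2.8) and (4.1), together with $h^2/\varepsilon=h^{-2}$, give

$$\|v\|^2+h^2\|v'\|^2+\frac{h^2}{\varepsilon^2}\int_0^La(v,v)\,ds+\Big\|\frac{s-s_0}h\,v\Big\|^2\le C\big[h^2G_\varepsilon(v,v)+(\beta_\varepsilon v|v)\big]. \tag{4.3}$$

By (2.8), the left side of (4.2) is also coercive on $H^1(Q_L)$, so there is a unique solution $v$. We set

$$\hat K_\varepsilon f=J_\varepsilon v,\qquad \hat Kf=u_0\,(\hat A_0+1)^{-1}\Pi f.$$

Both operators are compact, self-adjoint and non-negative in $L^2(\mathbb R\times\omega)$.

**Proposition 4.2.** *If $\varepsilon\to0$ along a sequence and $f_\varepsilon\rightharpoonup f$ in $L^2(\mathbb R\times\omega)$, then a subsequence of $\hat K_\varepsilon f_\varepsilon$ converges strongly to $\hat Kf$.*

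*Proof.* Let $v_\varepsilon$ solve (4.2) with datum $f_\varepsilon$.

**Step 1** *(Compactness).* Taking $g=v_\varepsilon$, we see that the left side of (4.3) is bounded for $v=v_\varepsilon$. By (2.3), $\|\nabla_yv_\varepsilon\|\le C$ and $\|v_\varepsilon^\perp\|\to0$. After rescaling,

$$\|\hat v_\varepsilon\|_{H^1(I_\varepsilon\times\omega)}+\|t\,\hat v_\varepsilon\|_{L^2(\mathbb R\times\omega)}\le C.$$

A subsequence of $\hat v_\varepsilon$ converges weakly in $H^1$, hence strongly in $L^2$, on every cylinder $(-\ell,\ell)\times\omega$. The integral of $\hat v_\varepsilon^2$ over $\{|t|>\ell\}$ is at most $C/\ell^2$, so the convergence is strong in $L^2(\mathbb R\times\omega)$. The limit has the form $w(t)u_0(y)$, and $w\in X$ by lower semicontinuity.

**Step 2** *(The limit equation).* Fix $\phi\in C_c^\infty(\mathbb R)$, and take

$$g=\phi_h(s)\,u_0(y),\qquad \phi_h(s)=h^{-1/2}\phi\big((s-s_0)/h\big).$$

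For small $\varepsilon$, $g$ vanishes at both ends of $Q_L$, and $\hat g=\phi u_0$. The functions $v_\varepsilon$ and $g$ are bounded in $L^2(0,L;H^1(\omega))$, while $\|v_\varepsilon'\|$ and $\|g'\|$ are $O(1/h)$. Using the trace inequality in $\omega$ and $\beta_\varepsilon=1+O(h^4)$, we get

$$P_\varepsilon(v_\varepsilon,g)=(v_\varepsilon'|g')+O(1/h).$$

Next, $a(v_\varepsilon,g)=0$. Lemma 2.1 i), the Cauchy–Schwarz inequality and (4.3) give

$$\frac1\varepsilon\Big|\int_0^Lb_\xi(v_\varepsilon,g)\,ds\Big|=\frac1\varepsilon\Big|\int_0^L\phi_h\,a(v_\varepsilon,\chi_\xi)\,ds\Big|\le\frac C\varepsilon\Big(\int_0^La(v_\varepsilon,v_\varepsilon)\,ds\Big)^{1/2}=O(1/h).$$

The term of (2.7) containing $\varphi_0\,\xi\cdot y$ is $O(1)$. Altogether,

$$h^2G_\varepsilon(v_\varepsilon,g)=\int_{I_\varepsilon\times\omega}\Big(\partial_t\hat v_\varepsilon\,\phi'+\frac{\varphi(s_0+ht)-\varphi_0}{h^2}\,\hat v_\varepsilon\,\phi\Big)u_0\,dt\,dy+O(h).$$

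The quotient tends to $\nu_0^2t^2$ uniformly on the support of $\phi$. Passing to the limit in (4.2), we obtain

$$\int_{\mathbb R}\big(w'\phi'+(\nu_0^2t^2+1)\,w\phi\big)\,dt=\int_{\mathbb R}(\Pi f)\,\phi\,dt.$$

By density this holds for every $\phi\in X$. Thus $w=(\hat A_0+1)^{-1}\Pi f$, and $\hat K_\varepsilon f_\varepsilon=J_\varepsilon v_\varepsilon\to wu_0=\hat Kf$. ∎

**Proof of Theorem 4.1.** By (2.6) and $h^2=\sqrt\varepsilon$, the non-zero eigenvalues of $\hat K_\varepsilon$ are $(1+\nu_i^\varepsilon)^{-1}$, with unit eigenvectors $J_\varepsilon v_i^\varepsilon$. Those of $\hat K$ are the simple eigenvalues $(1+\nu_i)^{-1}$, with unit eigenvectors $\hat w_iu_0$. Since $J_\varepsilon v_i^\varepsilon-\hat v_i^\varepsilon=O(\varepsilon)$ in $L^2(\mathbb R\times\omega)$, the theorem follows from Proposition 4.2 and Lemma 5.1. ∎

## 5. Appendix

**Lemma 5.1.** *Let $K_\varepsilon$ and $K$ be compact, self-adjoint, non-negative operators in a real Hilbert space. Suppose that, whenever $\varepsilon_n\to0$ and $f_n\rightharpoonup f$, a subsequence of $K_{\varepsilon_n}f_n$ converges strongly to $Kf$. Then $\|K_\varepsilon-K\|\to0$.*

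*Let $\kappa_i^\varepsilon$ and $\kappa_i$ be their eigenvalues in decreasing order, counted with multiplicity, with unit eigenvectors $e_i^\varepsilon$ and $e_i$. Then $\kappa_i^\varepsilon\to\kappa_i$. If $\kappa_i$ is positive and simple, then $e_i^\varepsilon\to e_i$ after multiplication by suitable signs.*

*Proof.* If the norm convergence failed, there would be $\delta>0$, $\varepsilon_n\to0$ and unit vectors $f_n\rightharpoonup f$ with $\|K_{\varepsilon_n}f_n-Kf_n\|\ge\delta$. But along a subsequence both terms tend to $Kf$, the first by hypothesis and the second by compactness.

The min-max principle gives $|\kappa_i^\varepsilon-\kappa_i|\le\|K_\varepsilon-K\|$. Hence

$$\|(K-\kappa_i)e_i^\varepsilon\|\le2\|K_\varepsilon-K\|\to0.$$

If $\kappa_i$ is positive and simple, $K-\kappa_i$ has a bounded inverse on $e_i^\perp$. The component of $e_i^\varepsilon$ orthogonal to $e_i$ therefore tends to zero. ∎
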